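\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\A{\mathbb A}
\newcommand\Z{\mathbb Z}
\renewcommand\k{\mathbf k}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Affine Spaces in Quadrics via Leading Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof, valid over every field, of the theorem of Blanc and van Santen on fibred embeddings of the affine plane into $\SL_2$. It rests on two elementary lemmas about actions of the additive group and uses neither compactifications nor the structure theory of $\A^1$-fibrations. The same lemmas give their theorems on the standard plane in $\SL_2$ and on affine lines in the quadric surface.
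\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\k$ is an arbitrary field. Two closed subvarieties of an affine variety $Y$, or two closed embeddings into $Y$, are \emph{equivalent} if an automorphism of $Y$ carries one to the other. The Embedding Problem in Kraft's list \cite{Kraft} asks whether the closed embeddings $\A^m\hookrightarrow\A^n$ form a single class. Blanc and van Santen \cite{BvS} studied this question with the target replaced by one of the quadrics
\[
Q_2=\{xy=z(z+1)\}\subset\A^3_\k,\qquad
\SL_2=\left\{\begin{pmatrix}x&t\\u&y\end{pmatrix}\;\middle|\;xy-tu=1\right\}.
\]
We reprove their three theorems, keeping their numbering. The first concerns the surface.

\begin{theorem}\label{T1}
The quadric $Q_2$ contains infinitely many pairwise non-equivalent closed curves isomorphic to $\A^1_\k$, none of which has a non-trivial automorphism extending to $Q_2$. If $\k$ is uncountable, it contains uncountably many.
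\end{theorem}

The second concerns the plane $\{x=1\}\subset\SL_2$, which is the image of each of the embeddings
\[
\rho_\lambda\colon(s,t)\mapsto\begin{pmatrix}1&t\\\lambda s&1+\lambda st\end{pmatrix},\qquad\lambda\in\k^*.
\]

\begin{theorem}\label{T2}
The automorphisms of $\A^2_\k$ that extend to $\SL_2$ via $\rho_1$ are exactly those of Jacobian determinant $\pm1$. Consequently, each embedding of $\A^2_\k$ with image $\{x=1\}$ is equivalent to some $\rho_\lambda$, the class determines $\lambda$ precisely up to sign, and some automorphism of $\A^2_\k$ fails to extend when $|\k|\ge4$.
\end{theorem}

The third is the main one. A closed embedding $\Spec\k[s,t]\hookrightarrow\SL_2$ is \emph{fibred} if its upper right entry is $t$. For a ring $D$, an element $P\in D[x,y]$ is a \emph{variable} of $D[x,y]$ if $D[x,y]=D[P,s]$ for some $s$. For $P\in\k[t,x,y]$, the equation $P=0$ defines hypersurfaces $H_P\subset\SL_2$ and $Z_P\subset\A^3_\k$. Hypersurfaces and fibres carry the scheme structure given by their equations.

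\begin{theorem}\label{T3}
Let $P,Q\in\k[t,x,y]$ be variables of $\k(t)[x,y]$.
\begin{enumerate}
\item These three conditions on $P$ are equivalent:
\begin{itemize}
\item[(a)] $H_P\simeq\A^2_\k$;
\item[(b)] some fibred embedding has image $H_P$;
\item[(c)] over each closed point of $\A^1_\k\setminus\{0\}$, the fibre of $t\colon Z_P\to\A^1_\k$ is an affine line, and $P(0,x,y)$ equals $\mu x^m(x-\lambda)$ or $\mu y^m(y-\lambda)$, with $\lambda,\mu\in\k^*$ and $m\ge0$.
\end{itemize}
\item If $P$ and $Q$ satisfy these conditions and $H_P,H_Q$ are equivalent in $\SL_2$, then $Z_P,Z_Q$ are equivalent in $\A^3_\k$.
\item The images of fibred embeddings fall into infinitely many equivalence classes, and into uncountably many if $\k$ is uncountable.
\end{enumerate}
\end{theorem}

We keep the overall plan of \cite{BvS} for (2): study the fibres of $P$ to show that an equivalence preserves $t$ up to a scalar, then descend it to $\A^3_\k$. The steps themselves are replaced as follows.

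\begin{itemize}
\item For (1), the proof in \cite{BvS} uses a degeneration theorem for variables, adapted from Furter and based on the Jung--van der Kulk theorem. It also uses B\'ezout's theorem with infinitely near points, a result on contractible plane curves, Galois cohomology, and theorems of Asanuma and Bass--Connell--Wright. We read off $P(0,x,y)$ from two leading terms and trivialise the fibration by removing denominators.
\item For (2), it uses completions of the general fibres of $P$ and Bertin's theorem on their boundaries. We note that $\k(x)/\k(x^m(x-\lambda))$ has no intermediate field. This forces the generic fibre of $P$ to be a hypersurface $t^nz=F(t,s)$ with $n\ge2$, and one passage to leading terms finishes the argument (Proposition~\ref{Rigid}).
\item For (3), it uses the classification of Danielewski surfaces by Dubouloz and Poloni. We take $P=x^m(x-1)+t(y-c)$ with $m\ge2$ and $c\in\k$, and recover $c$ from the singular point of $Z_P$.
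\end{itemize}
Proposition~\ref{Rigid} also yields Theorem~\ref{T1}, which is proved in \cite{BvS} by a separate argument resolving birational maps.

\medskip

The tools are classical, and we prove the forms that we need. Lemma~\ref{Lead} is the homogenisation method of Derksen, Hadas and Makar-Limanov \cite{DHM} (see also \cite{Cra}), and Lemma~\ref{Newton} rests on their theorem on Newton polytopes of invariants. The removal of denominators is the idea behind the Russell--Sathaye criterion \cite[Theorem~2.3.1]{RS}. The rigidity of surfaces $t^nz=F(t,s)$ goes back to Makar-Limanov \cite{ML}. For arbitrary characteristic see \cite{Cra,DP,Saha}; the last of these also exploits singularities of the degenerate surface. Our contribution is the reduction to such a surface and the resulting short route to the theorems. The proof of Theorem~\ref{T3} uses only textbook algebra, and does not depend on \S\ref{ProofT2} or \S\ref{SecQ2}.

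\section{Variables and additive group actions}

We write
\[
K=\k(t),\qquad B=\k[t,x,y]\ \subset\ R=\k[\SL_2]=B\left[\tfrac{xy-1}{t}\right]\ \subset\ B\left[\tfrac1t\right],
\]
and $P_0=P(0,x,y)$ for $P\in B$. A \emph{prime} $p$ is a monic irreducible polynomial in $t$, and $\k_p=\k[t]/(p)$. We have
\[
R/pR=B/pB=\k_p[x,y]\quad(p\ne t),\qquad R/tR=\k[x^{\pm1},u]\ \text{ with }y=x^{-1}.
\]
In particular $t$ is a prime element of $R$. The units of $R[1/t]$ are the $\mu t^i$ with $\mu\in\k^*$, so $R^*=\k^*$.

\subsection{Leading terms}

Let $A$ be a domain containing a field $L$. An \emph{action} on $A$ means an action of the additive group, that is, an $L$-algebra homomorphism $e\colon A\to A[T]$, $f\mapsto\sum e_i(f)T^i$, such that $e_0=\mathrm{id}$ and
\begin{equation}\label{Law}
\sum_{i,j}e_j(e_i(f))\,U^jT^i=\sum_ie_i(f)\,(T+U)^i.
\end{equation}
An element $f$ is \emph{invariant} if $e(f)=f$. We use three immediate facts.
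\begin{itemize}
\item Factors of a non-zero invariant are invariant, since $\deg_T$ is additive.
\item The leading coefficient of $e(f)\in A[T]$ is invariant, as one sees from the highest power of $T$ in \eqref{Law}.
\item Substituting an element of $L$ for $T$ gives an automorphism of $A$.
\end{itemize}

Suppose that $L[X_1,\dots,X_r]\subset A\subset L[X_1^{\pm1},\dots,X_r^{\pm1}]$, and give the $X_i$ real weights that are linearly independent over $\mathbb Q$. A \emph{term} is a non-zero scalar multiple of a Laurent monomial. Each non-zero $f\in A$ has a unique term $\bar f$ of highest weight $w(f)$. These leading terms span an $L$-algebra $\bar A$.

\begin{lemma}\label{Lead}
A non-trivial action $e$ on $A$ induces a non-trivial action $\bar e$ on $\bar A$ such that, for $f\in A\setminus\{0\}$, the non-zero coefficients of $\bar e(\bar f)$ are terms, and $\bar f$ is invariant whenever $f$ is.
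\end{lemma}

\begin{proof}
Since $e$ moves some $X_i$, there is a largest weight for $T$ such that $w(e(X_i))\le w(X_i)$ for all $i$. We give $T$ this weight. Then $w(e(f))\le w(f)$ for every polynomial $f$, and equality holds because $e_0(f)=f$. Each element of $A$ is a quotient of polynomials, so $w(e(f))=w(f)$ for all $f\in A\setminus\{0\}$.

It follows that the part of $e(f)$ of weight $w(f)$ depends only on $\bar f$. We call it $\bar e(\bar f)$. Its non-zero coefficients are among the $\overline{e_i(f)}$, and it is multiplicative in $f$, so we get a homomorphism $\bar e\colon\bar A\to\bar A[T]$ with $\bar e_0=\mathrm{id}$. Taking the part of weight $w(f)$ in \eqref{Law}, with $w(U)=w(T)$, shows that $\bar e$ is an action. By the maximality of $w(T)$, it moves some $X_i$. Finally, $e(f)=f$ gives $\bar e(\bar f)=\bar f$.
\end{proof}

\subsection{Removing denominators}

\begin{lemma}\label{Denom}
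Let $L[t]\subset D\subset A$ be domains, with $A$ finitely generated over $L$ and $A\cap L(t)=L[t]$. Let $s\in A$ be transcendental over $D$, and assume that each element of $A$ lies in $h^{-1}D[s]$ for some non-zero $h\in L[t]$.
\begin{enumerate}
\item For some non-zero $c\in L[t]$, the substitution $s\mapsto s+cT$ defines an action on $A$ that fixes $D$ pointwise.
\item If $h\in L[t]$ divides, in $A$, a monic polynomial $F\in D[s]$ of degree $d$, then $h$ divides $c^d$ in $L[t]$.
\item One can choose $s$ so that $s\notin D+pA$ for every prime $p\in L[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c$ such that $cg\in D[s]$ for each $g$ in a finite generating set of $A$. Then $g(s+cT)-g(s)\in D[s][T]\subset A[T]$, which gives (1). The image of $F/h$ under this action has leading coefficient $c^d/h\in A\cap L(t)$, which gives (2). By (2), we can pick $h\in L[t]$ of maximal degree dividing some $s-b$ with $b\in D$. Then $(s-b)/h$ satisfies (3).
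\end{proof}

We will combine this with a trivial observation about domains $L[t]\subset A'\subset A$ and a prime $p$:
\begin{equation}\label{Cancel}\tag{$*$}
\text{if $A'/pA'\to A/pA$ is injective, then $f\in A$ and $pf\in A'$ imply $f\in A'$.}
\end{equation}

\subsection{The reduction of a variable modulo $t$}

\begin{lemma}\label{Newton}
Let $P\in B$ be a variable of $K[x,y]$ with $P_0\ne0$. Then $P_0(x,x^{-1})\ne0$. If moreover $P_0(x,x^{-1})$ is a unit of $\k[x^{\pm1}]$ times $x-\lambda$, with $\lambda\in\k^*$, then $P_0$ is a scalar multiple of $x^m(x-\lambda)$ or $y^m(y-\lambda^{-1})$ for some $m\ge0$.
\end{lemma}

\begin{proof}
Lemma~\ref{Denom}(1), with $D=\k[t,P]$, gives a non-trivial action on $B$ fixing $t$ and $P$. For any weights on $t,x,y$, Lemma~\ref{Lead} then gives a non-trivial action on $\bar B=B$ fixing $t$ and $\bar P$. Hence $\bar P$ is not divisible by $xy$.

Grade $\k[x,y]$ by $\deg x=1$ and $\deg y=-1$. In the highest homogeneous component of $P_0$, let $x^ay^b$ be the monomial with $b$ largest. It is the leading monomial of $P$ when $w(x)=1$, $w(y)$ is slightly larger than $-1$, and $w(t)\ll0$. So $a=0$ or $b=0$. Any other monomial of this component would be $x^{a-j}y^{b-j}$ with $j>0$, so there is none. Thus the highest component of $P_0$ is a scalar times a power of $x$ or of $y$. By symmetry, so is the lowest one.

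Neither component vanishes when we put $y=x^{-1}$, so $P_0(x,x^{-1})\ne0$. If $P_0(x,x^{-1})=\mu x^i(x-\lambda)$, these two components have degrees $i+1$ and $i$, and $P_0$ is their sum. The cases $i\ge0$ and $i<0$ give the two stated forms.
\end{proof}

\section{Descent of automorphisms and the proof of Theorem~\ref{T2}}

\subsection{Automorphisms that preserve $t$ up to a scalar}

\begin{lemma}\label{Descent}
Let $\varphi\in\Aut_\k(R)$ satisfy $\varphi(t)\in\k^*t$. Then $\varphi(B)=B$, and the induced automorphism $\varphi_0$ of $B/tB=\k[x,y]$ sends $(x,y)$ to $(\alpha x,\alpha^{-1}y)$ or $(\alpha y,\alpha^{-1}x)$, for some $\alpha\in\k^*$.
\end{lemma}

\begin{proof}
The map $\varphi$ extends to an automorphism of $K[x,y]$ preserving $K$, so $\varphi(x)$ is a variable of $K[x,y]$. Let $l\ge0$ be minimal with $P=t^l\varphi(x)\in B$. If $l>0$, then $P_0\ne0$, while $P\in tR$ gives $P_0(x,x^{-1})=0$. This contradicts Lemma~\ref{Newton}, so $\varphi(x)\in B$. The same applies to $y$ and to $\varphi^{-1}$, whence $\varphi(B)=B$.

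Now $\varphi_0$ preserves the kernel $(xy-1)$ of $B/tB\to R/tR$. So $\varphi_0(x)\varphi_0(y)=\beta xy+1-\beta$ for some $\beta\in\k^*$. This polynomial is reducible only for $\beta=1$, and the claim follows.
\end{proof}

\subsection{The standard plane}\label{ProofT2}

With Lemma~\ref{Descent} available, we can argue as in \cite{BvS}.

\begin{proof}[Proof of Theorem~\ref{T2}]
The automorphism $(t,u,x,y)\mapsto(x,-y,u,-t)$ of $\SL_2$ sends $\rho_1(a,b)$ to the point of the plane $\{t=1\}$ with $(x,y)=(a,-b)$. So we may work with this plane and the coordinates $x,y$.

If $\varphi\in\Aut_\k(R)$ preserves the ideal $(t-1)$, then $\varphi(t)=\mu(t-1)+1$ with $\mu\in\k^*$. Among the rings $R/(t-a)$ with $a\in\k$, only $R/(t)$ has non-constant units. Hence $\mu=1$. By Lemma~\ref{Descent}, $\varphi$ restricts to a $\k[t]$-automorphism of $B$. Its Jacobian determinant is a constant, which equals $\pm1$ at $t=0$ and therefore also at $t=1$.

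Conversely, by the Jung--van der Kulk theorem \cite{Jung,vdK}, the automorphisms of $\A^2_\k$ of Jacobian $\pm1$ are generated by $(y,x)$ and the maps $(x,y+h(x))$ with $h\in\k[x]$. These extend to $\SL_2$ as $(t,u,y,x)$ and $(t,u+xh(x),x,y+th(x))$.

For the consequences, note that $\rho_1g$ and $\rho_1g'$, with $g,g'\in\Aut(\A^2_\k)$, are equivalent exactly when $g'g^{-1}$ extends. The embedding $\rho_\lambda$ corresponds to $g(s,t)=(\lambda s,t)$, of Jacobian $\lambda$.
\end{proof}

\section{Fibred embeddings and the proof of Theorem~\ref{T3}}

\subsection{When $H_P$ is a plane}

\begin{proof}[Proof of Theorem~\ref{T3}(1)]
Put $A=R/PR$. Since $P$ is a variable of $K[x,y]$, the ring $A\otimes_{\k[t]}K$ is a polynomial ring in one variable over $K$. For $p\ne t$, the ring $A/pA$ is that of the fibre of $Z_P$ over $p$, and
\begin{equation}\label{Fibre0}
A/tA=\bigl(\k[x^{\pm1}]/(P_0(x,x^{-1}))\bigr)[u].
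\end{equation}
We introduce a fourth condition:
\begin{itemize}
\item[(d)] $A$ is a domain, and $A/pA$ is geometrically integral over $\k_p$ for each prime $p$.
\end{itemize}

(a)$\Rightarrow$(d). The ring $A'=A\otimes_\k\bar\k$ is factorial, with only constant units. No $t-a$ with $a\in\bar\k$ is a unit, so $A'\cap\bar\k(t)=\bar\k[t]$. A factor of $t-a$ in $A'$ becomes a unit in the polynomial ring $A'\otimes_{\bar\k[t]}\bar\k(t)$ over $\bar\k(t)$, so it lies in $\bar\k[t]$. Hence $t-a$ is irreducible in $A'$, and $A'/(t-a)$ is a domain. These quotients are the geometric fibres in question.

(c)$\Rightarrow$(d). By (c) and \eqref{Fibre0}, each $A/pA$ is a polynomial ring in one variable over $\k_p$. In particular, the prime element $p$ of $R$ does not divide $P$, so $p$ is not a zero divisor in $A$. Thus $A$ embeds into the domain $A\otimes_{\k[t]}K$.

(d)$\Rightarrow$(b). No prime is invertible in $A$, so $A\cap K=\k[t]$. Apply Lemma~\ref{Denom}(3) with $D=\k[t]$. For each $p$, the class of the resulting element $s$ in $A/pA$ is not in $\k_p$. It is therefore transcendental over $\k_p$, by geometric integrality. Now \eqref{Cancel} gives $A=\k[t,s]$, which is (b).

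(b)$\Rightarrow$(a),(c). Condition (b) says that $A=\k[t,s]$. This gives (a), and shows that all closed fibres are affine lines. By \eqref{Fibre0}, $P_0(x,x^{-1})$ generates an ideal $(x-\lambda)$ of $\k[x^{\pm1}]$ with $\lambda\in\k^*$. Lemma~\ref{Newton} then gives the form of $P_0$.
\end{proof}

\begin{lemma}\label{Var}
Let $P\in B$ be a variable of $K[x,y]$ satisfying \textup{(c)}. Then $P$ is a variable of $\k[t^{\pm1}][x,y]$. If $m=0$, it is a variable of $\k[t][x,y]$.
\end{lemma}

\begin{proof}
Take $s\in B$ as in Lemma~\ref{Denom}(3), with $D=\k[t,P]$. Let $p$ be a prime over which the fibre of $Z_P$ is an affine line. This holds for all $p\ne t$, and also for $p=t$ if $m=0$. By \eqref{Cancel}, it suffices to show that $P$ and $s$ are algebraically independent in $\k_p[x,y]$. There $P$ is non-constant and $s\notin\k_p[P]$, so it is enough to see that $\k_p[P]$ is algebraically closed in $\k_p[x,y]$.

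Let $G(P,f)=0$ be a non-trivial relation, with $f\in\k_p[x,y]$. Dividing by a power of $P$, we may assume that $G(0,\cdot)\ne0$. Then $f$ is algebraic over $\k_p$ on the line $P=0$, so $f=a+Pf_1$ with $a\in\k_p$. The element $f_1$ is again algebraic over $\k_p[P]$, and induction on the degree gives $f\in\k_p[P]$.
\end{proof}

\subsection{Equivalences preserve the fibration}

The next statement is the heart of the proof.

\begin{proposition}\label{Rigid}
Let $P,Q\in B$ be variables of $\k[t^{\pm1}][x,y]$. Assume that $P_0\in\k[x]$ has degree $d\ge2$, and that no field lies strictly between $\k(P_0)$ and $\k(x)$. If $\varphi\in\Aut_\k(R)$ sends $Q$ to $P$, then $\varphi(t)\in\k^*t$.
\end{proposition}

\begin{proof}
Let $L=\k(P)$, and let $B'\subset A$ be the localisations of $B\subset R$ at $\k[P]\setminus\{0\}$. Then $B'[1/t]=A[1/t]=L[t^{\pm1}][s]$ for some $s\in B'$. Lemma~\ref{Denom} applies to both rings, with $D=L[t]$. Modulo $t$, the field $L$ becomes the subfield $\k(P_0)$ of $\k(x)$, of index $d$, and
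\[
B'/tB'=\k(x)[y],\qquad A/tA=\k(x)[u].
\]
The map from the first ring to the second sends $y$ to $x^{-1}$, so its image is $\k(x)$.

\smallskip
\emph{Step 1: for a suitable $s$, we have $A=L[t,s,z]$ with $z=F/t^n$, where $n\ge2$ and $F\in L[t][s]$ is monic of degree $d$.}

By Lemma~\ref{Denom}(2), there is a largest $j$ such that $t^j$ divides in $B'$ some $s-b$ with $b\in L[t]$. After replacing $s$ with $(s-b)/t^j$, its class $s_0\in\k(x)[y]$ is not in $L$. If $s_0$ were transcendental over $L$, then \eqref{Cancel} would give $B'=L[t,s]$ and $\k(x)[y]=L[s_0]$. This is absurd, as $x\notin L$ is algebraic over $L$. So $s_0\in\k(x)\setminus L$, and our hypothesis gives $\k(x)=L[s_0]$.

Again by Lemma~\ref{Denom}(2), there is a largest $n$ such that $t^n$ divides in $A$ some monic $F\in L[t][s]$ of degree $d$. Put $z=F/t^n$. Suppose that $\tilde F$ is any such monic polynomial, and that $\tilde F/t^j\in A$ has its class modulo $t$ in $\k(x)$. This class is $g(s_0)$ for a polynomial $g$ over $L$ of degree less than $d$. Then $t^{j+1}$ divides $\tilde F-t^jg(s)$, so $j<n$. We use this twice.
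\begin{itemize}
\item If $G$ is the minimal polynomial of $s_0$ over $L$, then $G(s)/t$ lies in $B'$, so its class in $A/tA$ lies in $\k(x)$. Hence $n\ge2$.
\item The class of $z$ is not in $\k(x)$, so it is transcendental over $\k(x)$.
\end{itemize}
The products $s^bz^c$ with $0\le b<d$ and $c\ge0$ span $L[t,s,z]$ over $L[t]$. By the second point, their classes in $A/tA$ are linearly independent over $L$. Now \eqref{Cancel} gives $A=L[t,s,z]$.

\smallskip
\emph{Step 2: for the weights $w(t)=-1$ and $w(s)=\sqrt2$, the leading term of a non-zero invariant of a non-trivial action on $A$ has the form $at^i$, with $a\in L^*$ and $i\ge0$.}

Put $v=\bar z=s^d/t^n$. The elements $t^is^bz^c$ with $i,c\ge0$ and $0\le b<d$ span $A$ over $L$ and have distinct leading monomials. Therefore
\[
\bar A=L[t,s,v]/(t^nv-s^d).
\]
Let $\bar e$ be the non-trivial action on $\bar A$ given by Lemma~\ref{Lead}. Since $n,d\ge2$, the non-smooth locus of $\Spec\bar A$ over $L$ is the line $t=s=0$, in every characteristic. So all $L$-automorphisms of $\bar A$ preserve the prime ideal $(t,s)$. As $L$ is infinite, all coefficients of $\bar e(t)$ lie in this ideal.

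The leading coefficient of $\bar e(t)$ is thus an invariant term divisible in $\bar A$ by $t$ or by $s$. Since $t$ divides $s^d$, in either case $t$ is invariant. If $s$ or $v$ were invariant too, the relation $t^nv=s^d$ would make $\bar e$ trivial. So the only invariant monomials are the powers of $t$, and Lemma~\ref{Lead} gives the claim.

\smallskip
\emph{Step 3: conclusion.}

Put $t'=\varphi(t)$. Applying $\varphi$ to $R[1/t]=\k[t^{\pm1}][Q,r]$, for a suitable $r\in B$, shows that $A[1/t']$ is a polynomial ring in one variable over $L[t'^{\pm1}]$. Lemma~\ref{Denom}(1) gives a non-trivial action on $R$ fixing $t$ and $Q$. Its conjugate by $\varphi$ fixes $t'$ and $P$, so it extends to $A$.

By Step 2, $t'-a$ has negative weight for some $a\in L$. An element of $L[t^{\pm1}][s]$ of negative weight lies in $tL[t,s]$, so $t'-a\in tA$. If $a\ne0$, then $A/(t'-a)$ is a polynomial ring in one variable over $L$ that surjects onto $A/tA=\k(x)[u]$. The surjection is an isomorphism for dimension reasons, which is again absurd. Hence $t'\in tA\cap R=tR$. As $t'$ is irreducible in $R$ and $R^*=\k^*$, we get $t'\in\k^*t$.
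\end{proof}

\begin{corollary}\label{Cor}
Let $P,Q\in B$ be variables of $K[x,y]$ satisfying \textup{(c)}, with $m\ge1$ for $P$. If $\varphi\in\Aut_\k(R)$ sends the ideal $QR$ onto $PR$, then $\varphi(t)\in\k^*t$.
\end{corollary}

\begin{proof}
After rescaling $P$ and possibly exchanging $x$ and $y$, we have $\varphi(Q)=P$ and $P_0=\mu x^m(x-\lambda)$. By Lemma~\ref{Var} and Proposition~\ref{Rigid}, it suffices to show that a field $M$ with $\k(P_0)\subset M\subset\k(x)$ is one of these two.

The zeros of $P_0$ in $\k(x)$ are the rational places $x=0$ and $x=\lambda$, and the latter is a simple zero. Recall that the degree of an extension of function fields is the sum, over the places above a given one, of ramification index times residue degree. If our two places restrict to the same place of $M$, that place is the only zero of $P_0$ in $M$, and it is rational and simple. Hence $M=\k(P_0)$. Otherwise $x=\lambda$ is the only place above its restriction to $M$, and it is rational and unramified. Hence $M=\k(x)$.
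\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(2)]
If $m=0$ for both polynomials, they are variables of $\k[t][x,y]$ by Lemma~\ref{Var}, so $Z_P$ and $Z_Q$ are equivalent. Otherwise we may assume that $m\ge1$ for $P$. Let $\varphi\in\Aut_\k(R)$ send $QR$ onto $PR$, so that $\varphi(Q)\in\k^*P$. By Corollary~\ref{Cor} and Lemma~\ref{Descent}, $\varphi$ restricts to an automorphism of $B$. This is the required equivalence.
\end{proof}

\subsection{A family of non-equivalent planes}

\begin{proof}[Proof of Theorem~\ref{T3}(3)]
For $m\ge2$ and $c\in\k$, let
\[
P_{m,c}=x^m(x-1)+t(y-c).
\]
This is a variable of $\k[t^{\pm1}][x,y]$ satisfying (c), so it defines the image of a fibred embedding. We show that these images are pairwise non-equivalent.

Suppose that $\varphi\in\Aut_\k(R)$ sends $P_{m',c'}$ into $\k^*P_{m,c}$. By Corollary~\ref{Cor}, Lemma~\ref{Descent} applies. The map $\varphi_0$ sends $x^{m'}(x-1)$ to a scalar multiple of $x^m(x-1)$, which forces $m=m'$ and $\varphi_0=\mathrm{id}$. So we obtain an automorphism of $\A^3_\k$ that fixes the plane $t=0$ pointwise and maps $Z_{P_{m,c}}$ onto $Z_{P_{m,c'}}$. The only singular point of $Z_{P_{m,c}}$ is $(t,x,y)=(0,0,c)$. Hence $c=c'$.
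\end{proof}

\begin{remark}
For fixed $m$, the surfaces $Z_{P_{m,c}}$ are translates of each other. The converse of Theorem~\ref{T3}(2) is therefore false, as was shown in \cite{BvS} with a different example.
\end{remark}

\section{The quadric surface and the proof of Theorem~\ref{T1}}\label{SecQ2}

\subsection{Lifting automorphisms to $\SL_2$}

Grade $R=\bigoplus R_i$ by $\deg t=\deg x=1$ and $\deg u=\deg y=-1$. The ring $R_0$ is generated by $xu$, $ty$ and $tu$, with the relation $(xu)(ty)=tu(tu+1)$. Thus $\Spec R_0=Q_2$. Since $1=xy-tu\in R_1R_{-1}$, the $R_0$-module $R_1$ is invertible, $R=\bigoplus_{i\in\Z}R_1^{\otimes i}$, and each homogeneous ideal of $R$ is generated by its part of degree $0$.

The next lemma is an instance of the lifting of automorphisms to the Cox ring \cite[Theorem~5.1]{AG}. Here is a proof over any field.

\begin{lemma}\label{Lift}
Each automorphism of $R_0$ extends to an automorphism $\varphi$ of $R$ with $\varphi(R_i)=R_{\varepsilon i}$ for all $i$, where $\varepsilon=\pm1$.
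\end{lemma}

\begin{proof}
As $t$ is prime and $R[1/t]$ is factorial, $R$ is factorial by Nagata's criterion. If $I\subset R_0$ is an invertible ideal, then $IR$ is generated by one element $h$, necessarily homogeneous, and $I=hR_{-\deg h}$. If $R_i$ is free, its generator is a unit of $R$, so $i=0$. Hence $\Pic(R_0)\simeq\Z$, with generator $R_1$. An automorphism of $R_0$ therefore admits a semilinear isomorphism $R_1\to R_{\pm1}$, whose tensor powers define $\varphi$.
\end{proof}

\subsection{A family of non-equivalent lines}

For $f\in\k[X]$ of prime degree $d$, put
\[
P_f=t^{d+1}y-t^df(x/t)\in B.
\]
It is homogeneous of degree $d$ and is a variable of $\k[t^{\pm1}][x,y]$. Modulo $t$ it is a non-zero scalar multiple of $x^d$, which is a unit of $R/tR$. So $t$ is invertible modulo $P_f$, and $R/P_fR=\k[t^{\pm1},x]$. Taking the part of degree $0$, we obtain a closed curve $C_f\subset Q_2$ isomorphic to $\A^1_\k$, with coordinate $\xi=x/t$. Up to a change of coordinates, curves of this form are the ones used in \cite{BvS}.

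\begin{lemma}\label{Lines}
Let $f,g\in\k[X]$ have prime degrees, and let $\alpha\in\Aut(Q_2)$ map $C_f$ onto $C_g$. Then $\alpha|_{C_f}$ is given by $\xi\mapsto\ell(\xi)$, where $\ell$ has degree $1$ and $g\circ\ell\in\k^*f$.
\end{lemma}

\begin{proof}
Extend $\alpha^*$ to $\varphi$ as in Lemma~\ref{Lift}. Then $\varphi(P_g)=\kappa P_f$ with $\kappa\in\k^*$. Hence $\varepsilon=1$, and $f,g$ have the same degree $d$. Since $d$ is prime, Proposition~\ref{Rigid} gives $\varphi(t)=\mu t$ with $\mu\in\k^*$. By Lemma~\ref{Descent}, $\varphi(B)=B$.

Applying $\varphi$ to $R[1/t]=\k[t^{\pm1}][P_g,x]$, we see that $\varphi(x)$ and $x$ both generate $R[1/t]$ over $\k[t^{\pm1}][P_f]$. As $\varphi(x)$ is homogeneous of degree $1$, it follows that
\[
\varphi(x)=ax+t\,h(P_f/t^d),\qquad a\in\k^*,\ h\in\k[X].
\]
If $h$ were non-constant, the right side would have a pole along $t=0$, because $d\ge2$. So $h$ is constant, and $\varphi(x/t)=\ell(x/t)$ with $\deg\ell=1$. Reducing $\varphi(P_g)=\kappa P_f$ modulo $t^{d+1}B$ gives $\mu^d\,g\circ\ell=\kappa f$.
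\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider the curves $C_f$ for the polynomials
\[
X^{d-1}(X-1)\quad(d\text{ an odd prime}),\qquad X^4(X-1)^2(X-c)\quad(c\in\k\setminus\{0,1\}).
\]
This family is infinite, and it is uncountable if $\k$ is. In each of these polynomials, $0$ is the only root of highest multiplicity and $1$ is the only root of second highest multiplicity. So if $f,g$ belong to the family, the map $\ell$ of Lemma~\ref{Lines} fixes $0$ and $1$. Hence $\ell=X$ and $f=g$. The curves are therefore pairwise non-equivalent, and an automorphism of $Q_2$ that preserves one of them fixes it pointwise.
\end{proof}

\end{document}
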